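\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.3in]{geometry}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Swap Lemma}

\title{One Swap Against Incompleteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tarsney, Lederman, and Spears show that two principles for ranking lotteries, Negative Dominance and Personal Good, leave little room for incomparable value. This note derives all four of their results by one operation: exchanging some people's lives between two equally likely outcomes. The three impossibility results become instances of one short lemma, and the completeness result for lotteries becomes a short induction. The same operation shows that the separability premise which links these results can be dropped. The example at the center of the argument remains theirs, and I prove that it cannot be made smaller.
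\end{abstract}

\noindent\textit{Keywords} incomparability, population ethics, Negative Dominance, \emph{ex ante} Pareto, separability

\section{Introduction}

Suppose that a life at sea, $a$, and a life in the laboratory, $b$, are incomparable: neither is at least as good as the other. A fair coin will send Ann and Bo both to sea, or both to the laboratory. Now exchange Bo's two lives, leaving Ann's where they are.

\begin{center}
\begin{tabular}{lcc}
\multicolumn{3}{c}{\textsc{Before}}\\
\toprule
 & Heads & Tails\\
\midrule
Ann & $a$ & $b$\\
Bo & $a$ & $b$\\
\bottomrule
\end{tabular}
\qquad\qquad
\begin{tabular}{lcc}
\multicolumn{3}{c}{\textsc{After}}\\
\toprule
 & Heads & Tails\\
\midrule
Ann & $a$ & $b$\\
Bo & $b$ & $a$\\
\bottomrule
\end{tabular}
\end{center}

\noindent Nobody's prospects have changed. So a small gift to Ann in one outcome of the second lottery should make that lottery better than the first. Yet if the gift is small enough, each of its outcomes will be incomparable with each outcome of the first, and there seems to be nothing to make it better.

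This puzzle is due to \citet{tls}, henceforth TLS, who build four results on it.\footnote{Its ancestor is the opaque sweetening problem of \citet{hare}. I know of no proofs of the four results other than the original ones.} Their main argument yields three: it excludes incomparable lives, incomparability that comes from adding a person, and ``strong'' incomparability between distributions of lives. The fourth carries completeness from outcomes to lotteries.

I will simplify their treatment in three ways. First, TLS divide their main argument into cases according to who is affected and in which direction, and then repeat it for groups. One lemma about arbitrary outcomes does all of this at once. Second, their proof of the fourth result moves every outcome of a lottery to a population of its own and then stacks these populations. It is enough to combine two outcomes at a time, by the exchange just illustrated. Third, they need an additional separability premise to pass from the third result to the hypothesis of the fourth. I show that it is redundant.

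The first two changes streamline constructions that belong to TLS; the third requires an argument which, as far as I know, is new. For the result about lives taken alone, the gain is modest: I use their two lotteries and save only the division into cases.

\S\ref{s:principles} states the two central principles. \S\ref{s:main} proves the impossibility results, and \S\ref{s:lotteries} turns to lotteries. Propositions 1--4 are numbered as in TLS. \S\ref{s:objections} answers two objections, one about how a premise should be read and one about whether a smaller example might be found. \S\ref{s:conclusion} concludes.

\section{Negative Dominance and Personal Good}\label{s:principles}

There are countably infinitely many possible people, and a set of \emph{lives}, one of which is nonexistence. An \emph{outcome} $x$ gives each person $i$ a life $x_i$, with only finitely many people existing. In the \emph{empty} outcome $\varnothing$, nobody exists. A \emph{lottery} is a probability distribution on finitely many outcomes, and an outcome is identified with the lottery that makes it certain.

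Lives are ranked by a reflexive and transitive relation $\geq$, ``personally at least as good as''.\footnote{TLS rely on these properties tacitly, when they infer that replacing a life by a better one gives a stochastically dominant prospect.} Lotteries are ranked by a relation $\succeq$, ``impersonally at least as good as'', with strict part $\succ$ and symmetric part $\sim$. I do not assume that $\succeq$ is transitive until \S\ref{s:lotteries}. Two things are \emph{strictly ranked} if one is better than the other, and \emph{incomparable} if neither is at least as good as the other.

Write $L_i(l)$ for the probability, under lottery $L$, that person $i$ has a life at least as good as $l$. The following premises are those of TLS, in this notation.

\begin{description}
\item[Richness] Every outcome and lottery just described is in the domain of $\succeq$.
\item[Negative Dominance] If $L\succ M$, then some possible outcome of $L$ is better than some possible outcome of $M$.\footnote{This axiom was introduced by \citet{lederman}.}
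\item[Personal Good] Let each person be as likely to exist under $L$ as under $M$, and let $L_i(l)\geq M_i(l)$ for all $i$ and $l$. Then $L\succeq M$. If one of the inequalities is strict, then $L\succ M$.
\end{description}

Personal Good makes $\succeq$ reflexive. I assume Richness throughout.

Let $[x^1,\dots,x^n]$ be the lottery that draws one of $n$ equally likely \emph{tickets}, bearing the listed outcomes. Repetitions are allowed and order is irrelevant. To \emph{swap} two outcomes $x,y$ is to choose a set of people and exchange each one's life in $x$ with her life in $y$, producing outcomes $x',y'$. Everyone has the same two lives in $x',y'$ as in $x,y$. So swapping two tickets changes nobody's chance of any life.\footnote{The device is an old one. Indifference to such exchanges is the condition that \citet{fishburn} uses to characterize additive utility. For its role in social choice, see \citet{myerson}, and the discussion of Anteriority in \citet{mmt}.}

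\section{Incomparable lives and outcomes}\label{s:main}

Call $z$ a \emph{variant} of $x$ if the same people exist in both, one person's two lives are strictly ranked, and everyone else's are equally good. The remaining general premise is:

\begin{description}
\item[Small Improvements] If a nonempty outcome is incomparable with both $x$ and $y$, then so is some variant of it.\footnote{TLS do not exempt the empty outcome; doing so only weakens the premise. On the requirement that the same people exist, see \S\ref{s:objections}.}
\end{description}

Here is the whole of the main argument.

\begin{lemma}
Assume Negative Dominance, Personal Good, and Small Improvements. If a swap turns $x,y$ into $x',y'$, then $x'$ or $y'$ is comparable with $x$ or $y$.
\end{lemma}

\begin{proof}
Suppose not. If $x'$ and $y'$ were both empty we would have $x'=x$, so we may take $x'$ to be nonempty. It then has a variant $z$ that is incomparable with $x$ and $y$. Put $L=[z,y']$ and $M=[x,y]$. Since $M$ and $[x',y']$ give everyone the same prospects, everyone is as likely to exist under $L$ as under $M$, and
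\[
L_i(l)-M_i(l)=\tfrac12\bigl(\mathbf 1_{z_i\geq l}-\mathbf 1_{x'_i\geq l}\bigr).
\]
These differences vanish for all but the one affected person. For her they never take opposite signs, and the difference is nonzero when $l$ is the better of her two lives. So Personal Good ranks $L$ and $M$ strictly. But each outcome of $L$ is incomparable with each outcome of $M$, contrary to Negative Dominance.
\end{proof}

To state the results we need three more notions. A \emph{distribution} is a finite list of lives. A \emph{group}, meaning a finite list of distinct people, realizes a distribution if its members have those lives in order and any remaining members do not exist.

\begin{description}
\item[Strong Incomparability] Distributions $A$ and $B$ are \emph{strongly incomparable} if changing a group from $A$ to $B$, with everyone else held fixed, always yields an outcome incomparable with the original.
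\item[Incomparability Transmission] Changing one person's life to a personally incomparable one, with everyone else held fixed, always yields an outcome incomparable with the original.
\item[Variable-Population Incompleteness] For some life $a$, adding a person with life $a$ always yields an outcome incomparable with the original.
\end{description}

The next three propositions assume Negative Dominance, Personal Good, and Small Improvements.

\begin{proposition}
If Incomparability Transmission holds, no two lives are incomparable.
\end{proposition}

\begin{proposition}
Variable-Population Incompleteness is false.
\end{proposition}

\begin{proposition}
No two distributions are strongly incomparable.
\end{proposition}

\begin{proof}[Proof of Propositions 1--3]
Let $A$ and $B$ be strongly incomparable, and take two disjoint groups, each large enough to realize either. Swapping the second group's lives turns $(A,A),(B,B)$ into $(A,B),(B,A)$. Each new outcome differs from each old one in just one group, and so is incomparable with it. This contradicts the Swap Lemma. A counterexample to Proposition 1 or 2 would supply strongly incomparable distributions of length one: two incomparable lives, or $a$ and nonexistence.
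\end{proof}

TLS also give a version of their example with four lives, to meet concerns about equality and diversity. It needs no separate argument, since it is the swap of $(a,b),(c,d)$ into $(a,d),(c,b)$.

\section{From outcomes to lotteries}\label{s:lotteries}

For lotteries, TLS add three premises.

\begin{description}
\item[Transitivity] The relation $\succeq$ is transitive.
\item[Stochastic Dominance] Suppose that, for each outcome $o$, an outcome at least as good as $o$ is no less likely under $L$ than under $M$. Then $L\succeq M$. If for some $o$ it is more likely, then $L\succ M$.
\item[Substitution] For each outcome there is a finite number $k$ such that, for any group of at least $k$ people, there is an equally good outcome in which nobody outside that group exists.
\end{description}

The first two let us \emph{replace} a ticket: an equally good outcome in its place gives an equally good lottery, and a better outcome gives a better lottery. Indeed, if $u\succeq v$, then $u\succeq o$ whenever $v\succeq o$; and if $u\succ v$, then $o=u$ gives the strict inequality.

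Write $u+v$ for any outcome formed by uniting two outcomes that have no people in common and are equal in value to $u$ and $v$ respectively. Substitution guarantees that there is one. Then, whatever the other tickets,
\begin{equation}\label{merge}
[u,\,v,\,\dots]\;\sim\;[u+v,\,\varnothing,\,\dots].
\end{equation}
To see this, replace $u$ and $v$ by the two outcomes being united, and swap the lives of everyone who exists in the second. By Personal Good, the swap does not affect value.

A lottery is \emph{rational} if its probabilities are rational numbers.

\begin{proposition}
Assume Personal Good, Transitivity, Stochastic Dominance, and Substitution. If all outcomes are comparable, so are all rational lotteries.
\end{proposition}

\begin{proof}
Write two rational lotteries with the same number of tickets. By (\ref{merge}), we can empty their tickets one at a time without changing their values, until they have the forms $[x,\varnothing,\dots,\varnothing]$ and $[y,\varnothing,\dots,\varnothing]$. Since $x$ and $y$ are comparable, replacement shows that these are too.\footnote{Collecting everyone into one outcome is the idea of the original proof, for which TLS acknowledge \citet{thomas}.}
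\end{proof}

Proposition 3 does not quite deliver the hypothesis of Proposition 4. For all it says, two outcomes might be incomparable and yet become comparable when further people are added to both. TLS close this gap with a separability premise: roughly, that if there is any incomparability between outcomes, some of it is strong. But their other premises already supply the incomparabilities that the Swap Lemma needs.\footnote{For a related derivation of separability from dominance conditions, directed at utilitarianism, see \citet{gsz}.}

\begin{proposition}
Assume Negative Dominance, Personal Good, Small Improvements, Transitivity, Stochastic Dominance, and Substitution. Then all outcomes, and hence all rational lotteries, are comparable.
\end{proposition}

\begin{proof}
Suppose that $x$ and $y$ are incomparable. One of them, say $y$, is nonempty, so it has a variant $z$ that is also incomparable with $x$. By Personal Good, $y$ and $z$ are strictly ranked. By (\ref{merge}) and replacement, any strict ranking or equality between $u+v$ and $u'+v'$ passes to $[u,v,\dots]$ and $[u',v',\dots]$ when the other tickets agree. This gives three facts, in which $w$ may be either $y$ or $z$.
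\begin{enumerate}
\item No $x+w$ is strictly ranked against any $x+x$ or $w+w$. Otherwise $[x,w]$ would be strictly ranked against $x$ or $w$, contrary to Negative Dominance.
\item No $x+w$ is equal in value to any $x+x$. Otherwise $[x,w]\sim x$. Replacing $w$ by the other of $y,z$ would then give a lottery strictly ranked against $x$, again contrary to Negative Dominance.
\item We cannot have both some $x+y\sim y+y$ and some $x+z\sim z+z$. Otherwise $[y,y,z]\sim[x,y,z]\sim[z,y,z]$, although replacement ranks the first and last strictly.
\end{enumerate}
So, for at least one choice of $w$, every $x+w$ is incomparable with every $x+x$ and every $w+w$. Now take two disjoint groups, each large enough to realize outcomes equal in value to $x$ and to $w$. Use them to form an $x+x$ and a $w+w$, and swap the second group's lives. Both new outcomes have the form $x+w$, contradicting the Swap Lemma. So all outcomes are comparable, and Proposition 4 applies.
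\end{proof}

Proposition 5 uses only premises that TLS accept on their way to the same conclusion. But their defense of Substitution presupposes that outcomes are comparable, so that defense is unavailable here. One can appeal instead to ordinary anonymity: if relabeling people preserves value, Substitution follows at once.

\section{Objections}\label{s:objections}

\paragraph{Objection} As TLS display Small Improvements, it does not say that the same people exist after the improvement. Have I not strengthened a premise?

\paragraph{Response} The restriction matches their gloss on the principle, and they need it in order to apply Personal Good. Without it, Proposition 1 is false. Let there be just three lives: $a$, $b$, and nonexistence, with $a$ and $b$ incomparable and both better than nonexistence. Call two lotteries equally good if they give everyone the same chance of each life, and incomparable otherwise.

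Negative Dominance holds because no lottery is better than another. Incomparability Transmission holds because distinct outcomes are incomparable. Personal Good holds because, with the chance of existence fixed, weakly raising a person's chances of both $a$ and $b$ leaves both unchanged. Finally, given any three outcomes, add to the first a person who exists in none of them, with life $a$. This is better for her and the same for everyone else, and the result is incomparable with the other two. So the unrestricted principle holds as well.

A reader who prefers the unrestricted principle can instead delete the condition about existence from Personal Good. The proof of the Swap Lemma then goes through without its remark about existence.

\paragraph{Objection} The Swap Lemma still needs two people and two risky lotteries. Would a really simple proof not manage with one person, or with a sure thing on one side?

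\paragraph{Response} Not if it works by setting one instance of Personal Good against one instance of Negative Dominance.

\begin{proposition}
Assume Personal Good, and let $L$ and $M$ meet its conditions for $L\succ M$. If either lottery is a sure thing, or only one person can exist in them, then some outcome of $L$ is better than some outcome of $M$.
\end{proposition}

\begin{proof}
If either lottery is a sure thing, the same people exist in all outcomes of both. Taking $l=y_i$ in the inequalities shows that $x_i\geq y_i$ for every person $i$, every outcome $x$ of $L$, and every outcome $y$ of $M$. A strict inequality, for $j$ and $l$, supplies such $x$ and $y$ with $x_j\geq l$ but not $y_j\geq l$. So $x_j$ is better than $y_j$, and Personal Good gives $x\succ y$.

If only one person can exist, her chance of nonexistence is the same on both sides. Subtract it, and consider only her other lives. Suppose that none of these in $L$ is better than any in $M$. For each $l$ possible in $M$, the lives in $L$ at least as good as $l$ are then exactly as good as $l$. So $L$ gives the class of lives as good as $l$ at least the probability that $M$ does. Since the totals agree, the lotteries agree on every class of equally good lives, and no inequality is strict. This is a contradiction. Hence some life in $L$ is better than some life in $M$, and Personal Good ranks the corresponding outcomes in the same way.
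\end{proof}

\section{Conclusion}\label{s:conclusion}

All four results rest on the fact that a swap changes outcomes without changing anyone's prospects. A swap that made all the new outcomes incomparable with all the old ones would set Personal Good against Negative Dominance, and this gives the impossibility results. A swap that empties a ticket reduces the comparison of lotteries to the comparison of outcomes. Used together, the two swaps give completeness with no assumption of separability. Someone who accepts the background premises and believes in incomparability must therefore give up one of the two central principles, however much she thinks that comparisons depend on who else exists.

\begin{thebibliography}{9}

\bibitem[Fishburn(1965)]{fishburn}
Fishburn, P. C. (1965). Independence in utility theory with whole product sets. \emph{Operations Research} 13, 28--45.

\bibitem[Gustafsson et~al.(2023)]{gsz}
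Gustafsson, J. E., D. Spears, and S. Zuber (2023). Utilitarianism is implied by social and individual dominance. IZA Discussion Paper 16561.

\bibitem[Hare(2010)]{hare}
Hare, C. (2010). Take the sugar. \emph{Analysis} 70, 237--247.

\bibitem[Lederman(2023)]{lederman}
Lederman, H. (2023). Incompleteness, Independence, and Negative Dominance. arXiv:2311.08471.

\bibitem[McCarthy et~al.(2020)]{mmt}
McCarthy, D., K. Mikkola, and T. Thomas (2020). Utilitarianism with and without expected utility. \emph{Journal of Mathematical Economics} 87, 77--113.

\bibitem[Myerson(1981)]{myerson}
Myerson, R. B. (1981). Utilitarianism, egalitarianism, and the timing effect in social choice problems. \emph{Econometrica} 49, 883--897.

\bibitem[Tarsney, Lederman, and Spears(2025)]{tls}
Tarsney, C., H. Lederman, and D. Spears (2025). A dominance argument against incompleteness. \emph{Philosophical Review}. Cited from arXiv:2403.17641, version of April 2025.

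\bibitem[Thomas(2023)]{thomas}
Thomas, T. (2023). The asymmetry, uncertainty, and the long term. \emph{Philosophy and Phenomenological Research} 107, 470--500.

\end{thebibliography}

\end{document}
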